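\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}
\title{Distribution-free minimax estimation of the\\ nonlinear monotone single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonlinear single index model, the regression function is a monotone function of the projection onto an unknown curve in $\R^D$. Known polynomial-time estimators with one-dimensional rates either retain a bias or restrict the noise, and they constrain the distribution of the features. We give a polynomial-time estimator that works at every noise level and for every distribution in a tube around the curve. For smoothness $s$, noise variance $\sigma^2$ and $N$ samples, the leading term of its mean squared error is
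\[
\min\Big\{D^{\frac{2s-1}{2s+1}}(\sigma^2/N)^{\frac{2s}{2s+1}},\ \sigma/\sqrt N\Big\}.
\]
A matching lower bound shows that this is the minimax rate jointly in $N$, $D$ and $\sigma$. Under nondegeneracy conditions on the features, we also estimate the function and the local index vector at any given point with error $O((\sigma^2/N)^{1/3}+1/N)$.
\end{abstract}

\section{Introduction}

Without structural assumptions, the sample size needed to learn a function of $D$ variables grows exponentially with $D$ \cite{Stone}. The single index model (SIM) avoids this by letting the response depend on one linear feature. Kereta, Klock and Naumova \cite{KKN} allowed the direction of this feature to change with the response. Their \emph{nonlinear single index model} (NSIM) is
\begin{equation}\label{eq:model}
Y=f(X)+\varepsilon,\qquad f(x)=g(t(x)),
\end{equation}
where $\gamma(t(x))$ is the point nearest to $x$ on an unknown curve $\gamma$, and $g$ is an unknown bi-Lipschitz link. The features may fill a $D$-dimensional tube around the curve.

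The main theorem of \cite{KKN} concerns almost linear curves of curvature at most $\kappa$, small bounded noise $|\varepsilon|\le\sigma_\varepsilon$, and features that are centred on the curve and satisfy density and covariance conditions. With tuned parameters it states that
\begin{equation}\label{eq:old}
|\hat f(x)-f(x)|\lesssim N^{-1/3}+\kappa\max\{N^{-1}\log^2N,\ \sigma_\varepsilon\}.
\end{equation}
The last term does not tend to zero. It arises because samples are grouped by their responses, and such groups cannot be thinner than the noise. We remove this term and the restriction on the noise. For the mean squared error we also remove the conditions on the features, and we determine the optimal dependence on the dimension.

\paragraph{Related work.}
\emph{Projection onto curves and manifolds.} Wu and Maggioni \cite{WM1} apply principal component analysis to response slices. For coarsely monotone links of smoothness $s\in[1/2,1]$, and normal variation that is large compared with the noise, their mean squared error is $N^{-2s/(2s+1)}\log N$ plus a saturation term. (They also trace the model to an earlier manuscript, and report gaps in the proofs of \cite{KKN}. We use no result of \cite{KKN}.)

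The strongest guarantee we know is in their subsequent work \cite{WM2}. It has no saturation term, and for curves it gives $N^{-4/5}$ up to logarithms, with constants polynomial in $D$. It assumes a link with Lipschitz derivative, a tube radius below $2/3$ of the reach, geometric and sampling conditions, and noise that is bounded by a fraction of the slice width on an initialization sample. That work also treats non-injective links and closed manifolds of higher dimension, which we do not. Saidi and Kuchibhotla \cite{SK} allow general links and smooth feature densities. They localize in Euclidean balls, so their exponent depends on $D$.

\emph{Monotone single index models.} For a straight line, Isotron and its variants \cite{KS,KKKS} learn monotone Lipschitz links under arbitrary bounded features, at rates slower than the one-dimensional one. Their analysis uses the correlation between the residual and the true index, and so does ours.

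\emph{Sequential prediction.} Choosing a forecast as the root of a function fitted to past residuals is the idea of defensive forecasting \cite{VTS,Vovk}. It is closely related to online multicalibration, where $\ell_2$ and second-order guarantees are available \cite{GJRR,LSS,Oko}. We combine it with an identity for online ridge regression \cite{AW,ZK}, which has been used for low-noise kernel regression in \cite{JCO}.

\paragraph{Main idea and estimation procedure.}
The level set $\{f=y\}$ lies in a hyperplane normal to the curve. Locally, the signed distance from $x$ to this hyperplane has the same sign and order of magnitude as $f(x)-y$. It is also affine in $x$, with coefficients that vary smoothly with $y$. So one element of a fixed \emph{linear} space predicts a constant fraction of the error of any forecast $y$ of $f(x)$.

Algorithm \ref{alg} exploits this. It fits past residuals by ridge regression in that space, and issues a forecast at which the fitted residual vanishes. Ridge regression is almost as accurate as the best element of the space, yet by construction it always predicts zero. This is possible only if the residuals are almost pure noise.

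\begin{algorithm}[t]
\caption{Forecasting by roots of the fitted residual}\label{alg}
\begin{algorithmic}
\REQUIRE horizon $N$, penalty $\lambda$, a stream of at most $N$ pairs $(\varphi_i,Y_i)\in\R^d\times\R$
\FOR{$i=1,2,\dots$}
\STATE $\beta_{i-1}:=\argmin_{\beta\in\mathcal H}\ \lambda\|\beta\|_{\mathcal H}^2+\sum_{j<i}\big(Y_j-p_j-\ip{\beta(p_j)}{\varphi_j}\big)^2$, with $\mathcal H$ from Section \ref{sec:index}
\STATE $F_i(y):=\ip{\beta_{i-1}(y)}{\varphi_i}$
\STATE If $F_i(0)\le0$, set $p_i:=0$. Otherwise, if $F_i(1)\ge0$, set $p_i:=1$.
\STATE In the remaining case, find $p_i\in[0,1]$ with $|F_i(p_i)|\le1/N$ by bisection.
\STATE Issue the forecast $p_i$, then read $Y_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Any sequential forecaster yields an estimator. Let $\hat f_i(x)$ be the forecast it would issue at step $i$ if $X_i$ were equal to $x$, and put
\begin{equation}\label{eq:est}
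\hat f:=\frac1N\sum_{i=1}^N\hat f_i .
\end{equation}

\paragraph{Computational complexity.}
The kernel of $\mathcal H$ is explicit, so step $i$ costs $O(i^2+id)$ operations, plus $O(i)$ for each bisection step. The function $F_i$ is $1/2$-H\"older with constant $O(\|\beta_{i-1}\|_{\mathcal H})$, so $O(\log(2N+N\max_j|Y_j|))$ bisection steps suffice. Up to this logarithm, Algorithm \ref{alg} costs $O(N^3+N^2d)$.

\paragraph{Contributions and organization of the paper.}
Section \ref{sec:model} states the assumptions, and Section \ref{sec:index} analyzes Algorithm \ref{alg}. Section \ref{sec:fun} contains the main results, which involve the rate
\begin{equation}\label{eq:rate}
r_N:=\min\Big\{D^{\frac{2s-1}{2s+1}}\Big(\frac{\sigma^2}N\Big)^{\frac{2s}{2s+1}},\ \frac\sigma{\sqrt N}\Big\}.
\end{equation}
\begin{itemize}[itemsep=0pt]
\item Theorem \ref{thm:main} gives mean squared error $O(r_N+1/N)$ for almost linear curves, and for arbitrary curves if the tube radius is at most a quarter of the reach. The feature distribution is arbitrary, and the noise needs only a bounded conditional variance.
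\item Theorem \ref{thm:general} attains $r_N$, up to a term of order $N^{-1}\log N$, for every radius below the reach and sub-Gaussian noise of any size.
\item Theorem \ref{thm:lower} shows that $r_N+1/N$ is optimal, including its dependence on $D$.
\item Theorem \ref{thm:point} is the direct counterpart of \eqref{eq:old}. It has no bias term and no logarithms.
\end{itemize}
To our knowledge these are the first polynomial-time guarantees for the NSIM that give the one-dimensional rate for arbitrary features or at an arbitrary noise level. We know of no earlier result that identifies the minimax dependence on $D$.

\paragraph{General notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_\rho$ for the $L^2$ norm under the law of $X$, and $\mathcal B(z,r)$ for a closed ball. The length of an interval $J$ is $|J|$, and $[N]=\{1,\dots,N\}$.

\section{Theoretical framework for the NSIM model}\label{sec:model}

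\paragraph{Regularity assumptions.}
Let $D\ge2$, let $s\ge1$ be an integer, and let $L\ge1$.
\begin{enumerate}[label=(A\arabic*)]
\item The curve $\gamma:I\to\R^D$ is simple, of class $C^{s+1}$, and parametrized by arc length on a compact interval. Its reach is at least $\tau\in(0,\infty)$, and $\|\gamma^{(k)}\|\le L$ for $2\le k\le s+1$. The link $g:I\to[0,1]$ is increasing and lies in $W^{s,\infty}$, with $g'\ge1/L$ and $|g^{(k)}|\le L$ almost everywhere for $1\le k\le s$.
\end{enumerate}
For $s=1$ this describes a $C^2$ curve and a bi-Lipschitz link, as in \cite{KKN}. Note that $|I|\le L$ and $\kappa:=\sup\|\gamma''\|\le1/\tau$. For $B<\tau$ put $\delta:=1-B/\tau$ and
\[
T:=\{\gamma(t)+w:\ t\in I,\ w\perp\gamma'(t),\ \|w\|\le B\}.
\]
For $x=\gamma(t)+w\in T$, the nearest point of the curve is $\gamma(t)$. We set $t(x):=t$ and $f(x):=g(t(x))$. We assume $T\subset\mathcal B(0,R)$. After moving the origin to one sample point, $R=L+2B$ is always valid.

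\paragraph{Distributional assumptions.}
We observe $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$.
\begin{enumerate}[label=(A\arabic*),start=2]
\item $X\in T$ almost surely.
\item $f_\rho(X):=\E[Y|X]\in[0,1]$, and $\varepsilon:=Y-f_\rho(X)$ satisfies $\E[\varepsilon^2|X]\le\sigma^2$.
\end{enumerate}
Model \eqref{eq:model} is the case $f_\rho=f$. We allow $f_\rho\ne f$ because the proofs are the same. The law of $X$ may have atoms or gaps, and it need not reveal the curve.

\paragraph{Geometric regimes.}
We distinguish three cases, each with a margin $\mu\le1-\kappa B$.
\begin{enumerate}[label=(G\arabic*)]
\item $\ip{\gamma'(t)}{\gamma'(t')}\ge\theta>\kappa B$ for all $t,t'\in I$. Here $\mu:=\theta-\kappa B$.
\item The curve is arbitrary and $B\le\tau/4$. Here $\mu:=2\delta/\pi$.
\item The curve is arbitrary and $B<\tau$. Again $\mu:=2\delta/\pi$.
\end{enumerate}
Case (G1) is the almost linear setting of the main theorem of \cite{KKN}.

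The letter $C$ denotes constants that depend on $s$ and, at most polynomially, on $L$, $R$, $1/\tau$ and $1/\mu$. \emph{They do not depend on $N$, $D$, $\sigma$ or the law of $X$.} The estimators are tuned using these parameters and $\sigma$.

\section{Learning localized index vectors}\label{sec:index}

The signed distance to the normal hyperplane at $\gamma(t)$ is
\[
\ell_t(x):=\ip{\gamma'(t)}{x-\gamma(t)}.
\]
If the curve turns far enough, this hyperplane meets the tube a second time. We therefore work on sets where its sign is reliable.

\begin{definition}
For a nonempty $U\subset T$, let $I_U$ be the smallest closed interval containing $t(U)$. We call $U$ \emph{regular} if
\[
\ell_t(x)\,(t(x)-t)\ge\mu\,(t(x)-t)^2\qquad\text{for all }x\in U,\ t\in I_U .
\]
\end{definition}

Nonempty subsets of regular sets are regular. Put $\eta:=0.53\,\tau$.

\begin{lemma}\label{lem:geo}
We have $|\ell_t(x)|\le2|t(x)-t|$ for all $x\in T$ and $t\in I$. Moreover, the following sets are regular:
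\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item under (G1), the tube $T$;
\item under (G2), the set $T\cap\mathcal B(z,\eta)$, for any $z\in T$;
\item under (G3), the set $U_t:=\{x\in T:\|x-\gamma(t)\|<\tau,\ |\ell_t(x)|\le\delta\tau/2\}$, for any $t\in I$.
\end{enumerate}
\end{lemma}

We treat the index vectors of all levels as one function of the level. Let $\mathcal E$ consist of the functions $1$, $\sqrt2j^{-s}\cos\pi jy$ and $\sqrt2j^{-s}\sin\pi jy$, for $j\ge1$. Let $\mathcal H$ be the Hilbert space of functions $\beta=\sum_{b\in\mathcal E}c_b\,b$ with $c_b\in\R^d$ and $\|\beta\|_{\mathcal H}^2:=\sum_b\|c_b\|^2<\infty$. This is the $2$-periodic Sobolev space of order $s$. Its scalar kernel is
\[
k(y,y')=1+2\sum_{j\ge1}j^{-2s}\cos\pi j(y-y').
\]
On $[0,1]^2$ it is a polynomial in $|y-y'|$, given by a Bernoulli polynomial, and $k(y,y)<5$. Unless stated otherwise, we use $d=D+1$ and the features $\varphi(x):=(x/R,1)/\sqrt2$, which have norm at most one on $T$.

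\begin{lemma}\label{lem:field}
There are constants $A\le C$ and $1\le\Lambda\le C$ with the following property. For every regular set $U$ there is $\beta^*\in\mathcal H$ with $\|\beta^*\|_{\mathcal H}\le A$ such that, for all $x\in U$ and $y\in[0,1]$,
\[
\ip{\beta^*(y)}{\varphi(x)}=c(x,y)\,(f(x)-y)\qquad\text{with }c(x,y)\in[1,\Lambda].
\]
\end{lemma}

The factor $c(x,y)$ is unknown and need not be close to a constant. The next result shows that this does no harm.

\begin{proposition}\label{prop:core}
Let $n\le N$, and let $\varphi_1,\dots,\varphi_n\in\R^d$ be deterministic with norm at most one. Let $Y_1,\dots,Y_n$ be independent, with means $\bar y_i\in[0,1]$ and variances at most $\sigma^2$. Suppose there are numbers $f_i$ and a function $\beta^*$ with $\|\beta^*\|_{\mathcal H}\le A$ such that
\[
\ip{\beta^*(y)}{\varphi_i}=c_i(y)(f_i-y),\qquad c_i(y)\in[1,\Lambda],
\]
for all $i$ and all $y\in[0,1]$. If $\lambda\ge10\Lambda$, the forecasts of Algorithm \ref{alg} satisfy
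\[
\sum_{i=1}^n\E(p_i-\bar y_i)^2\le2\Lambda\Big(2+\lambda A^2+\sigma^2\Gamma+\sum_{i=1}^n(\bar y_i-f_i)^2\Big),
\]
where $\Gamma:=\min\{5N/\lambda,\ C_s\,d^{1-\frac1{2s}}(N/\lambda)^{\frac1{2s}}\}$ and $C_s$ depends only on $s$.
\end{proposition}

From now on we take $\lambda:=10\Lambda+Nr_N$. If the minimum in \eqref{eq:rate} is attained by its second entry, the first entry of $\Gamma$ gives $\sigma^2\Gamma\le5Nr_N$. Otherwise $(Nr_N)^{2s+1}=\sigma^{4s}D^{2s-1}N$, and the second entry of $\Gamma$ gives $\sigma^2\Gamma\le2C_sNr_N$.

We will use the following consequence. Condition on $\mathbf X:=(X_1,\dots,X_N)$. Let $S\subset[N]$ be determined by $\mathbf X$, and suppose $\{X_i:i\in S\}$ is regular. If Algorithm \ref{alg} is run on the pairs $(\varphi(X_i),Y_i)$, $i\in S$, then Lemma \ref{lem:field} and Proposition \ref{prop:core} give
\begin{equation}\label{eq:local}
\sum_{i\in S}\E\big[(p_i-f_\rho(X_i))^2\,\big|\,\mathbf X\big]\le C\Big(1+Nr_N+\sum_{i\in S}(f_\rho-f)^2(X_i)\Big).
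\end{equation}

\section{Function estimation}\label{sec:fun}

\subsection{Perturbed single index models and moderate tubes}

Under (G1) we run Algorithm \ref{alg} on the whole sample. Under (G2) we form cells as the data arrive. The point $X_i$ joins the oldest cell whose centre is within distance $\eta$. If there is none, it becomes the centre of a new cell. Each cell runs its own copy of Algorithm \ref{alg}.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and (G1) or (G2). Then the estimator \eqref{eq:est} satisfies
\[
\E\|\hat f-f_\rho\|_\rho^2\le C\Big(r_N+\frac1N+\|f-f_\rho\|_\rho^2\Big).
\]
It is computed in $O(N^3+N^2D)$ operations, up to the logarithmic cost of bisection.
\end{theorem}

\begin{proof}
The cells are determined by $\mathbf X$, and they are regular by Lemma \ref{lem:geo}. Under (G1) there is one cell. Under (G2), distinct centres $z,z'$ satisfy $|t(z)-t(z')|\ge\|z-z'\|-2B>0.03\tau$, so there are at most $1+34L/\tau$ cells. Summing \eqref{eq:local} over the cells and taking expectations gives
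\[
\sum_{i=1}^N\E(p_i-f_\rho(X_i))^2\le C\big(1+Nr_N+N\|f-f_\rho\|_\rho^2\big).
\]
We have $p_i=\hat f_i(X_i)$, and $\hat f_i$ depends only on the first $i-1$ samples. So the $i$-th term equals $\E\|\hat f_i-f_\rho\|_\rho^2$. Jensen's inequality completes the proof.
\end{proof}

\begin{remark}[Special cases of Theorem \ref{thm:main}]
Let $f_\rho=f$ and fix $\sigma>0$.
\begin{itemize}[itemsep=0pt]
\item For $s=1$, the error is $O(D^{1/3}N^{-2/3})$, with no saturation term.
\item For $s=2$, the error is $O(D^{3/5}N^{-4/5})$. This is the exponent of \cite{WM2}, here without logarithms and without conditions on the features or on the size of the noise.
\item For every $s$, the error is $O(N^{-1/2})$ uniformly in $D$. The model can therefore be learned from far fewer than $D$ samples.
\end{itemize}
\end{remark}

\subsection{Extension to general curves and tubes}

When $B$ is close to $\tau$, a ball that contains one normal fibre can also meet distant parts of the tube. The sets $U_t$ of Lemma \ref{lem:geo} avoid this, but they depend on the unknown curve. In Appendix \ref{app:general} we approximate them by a polynomial number of candidates and combine the resulting forecasts.

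\begin{theorem}\label{thm:general}
Assume (A1)--(A3) and (G3). Suppose that $\E[e^{u\varepsilon}|X]\le e^{u^2\sigma^2/2}$ for all $u\in\R$, and let $N\ge2$. There is an estimator, consisting of $N^{O(\delta^{-2})}$ runs of Algorithm \ref{alg}, such that
\[
\E\|\hat f-f_\rho\|_\rho^2\le C\Big(r_N+\frac{(1+\sigma^2)\log N}N+\|f-f_\rho\|_\rho^2\Big).
\]
\end{theorem}

For each fixed ratio $B/\tau<1$ the running time is polynomial in $N$ and $D$. The degree is large, so this estimator is of theoretical interest only.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $\mathcal P$ be the class of distributions that satisfy (A1)--(A3) with $L=R=2$, $\tau=1$, $B=1/4$, $f_\rho=f$, and independent $\mathcal N(0,\sigma^2)$ noise. There is $c_s>0$, depending only on $s$, such that for all $N\ge1$, $D\ge2$ and $\sigma\ge0$,
\[
\inf_{\hat f}\sup_{\mathcal P}\E\|\hat f-f\|_\rho^2\ge c_s\min\{1,\ r_N+1/N\}.
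\]
\end{theorem}

Together with Theorem \ref{thm:main}, this determines the minimax risk over $\mathcal P$ up to a factor that depends only on $s$. The power of $D$ is the cost of learning how the index vector turns when the features carry no information about the curve. It may be smaller for special feature distributions.

\subsection{Pointwise estimation of the function and the index vector}

A bound at a prescribed point requires data near its level set. Write $W:=X-\gamma(t(X))$.
\begin{enumerate}[label=(A\arabic*),start=4]
\item $c_V^{-1}|J|\le\PP(t(X)\in J)\le c_V|J|$ for every interval $J\subset I$.
\item $\operatorname{Cov}(W\,|\,t(X)=t)\succeq C_\perp(\mathrm{Id}-\gamma'(t)\gamma'(t)^\top)$ for almost every $t$, where $C_\perp>0$.
\end{enumerate}
Assumption (A4) is the density condition of \cite{KKN}. Assumption (A5) replaces their normal covariance condition. It differs in that it conditions on the index instead of the response, and concerns all normal directions. Their centring and cross-covariance conditions are not needed.

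\begin{theorem}\label{thm:point}
Assume (A1)--(A5) with $s=1$ and $f_\rho=f$, and assume (G1) or (G2). Given $x_0\in T$ and $u\ge1$, one can compute in polynomial time a number $\hat y$ and a unit vector $\hat a$ such that, with probability at least $1-e^{-u}$,
\[
|\hat y-f(x_0)|+\|\hat a\hat a^\top-a_0a_0^\top\|\le C\Big(\Big(\frac{\sigma^2u}N\Big)^{1/3}+\frac uN\Big),\qquad a_0:=\gamma'(t(x_0)).
\]
Here $C$ may also depend polynomially on $c_V$ and $1/C_\perp$.
\end{theorem}

The dimension enters only through $C_\perp$, which is at most $B^2/(D-1)$. For $\sigma>0$ the theorem removes the bias in \eqref{eq:old}, and for $\sigma=0$ it removes the factor $\log^2N$.

The estimator works in successively thinner slabs around $x_0$, as in structure adaptation \cite{HJS}. In each slab it uses Algorithm \ref{alg} to denoise the responses. It then takes the direction of least variance in a slice, as in \cite{LMV,WM1}, but the slices are defined by the denoised values.

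\section{Conclusions}

The nonlinear monotone single index model can be learned at the minimax rate in polynomial time, at any noise level and for any distribution of the features in the tube. Three limitations remain. The method needs a monotone link, or a regression function close to one of this form. Its cost is cubic in $N$, while the estimator of \cite{WM1} is nearly linear. Finally, for strongly bent curves with $B>\tau/4$, we do not know whether the degree of the running time can be made independent of $B/\tau$.

\appendix
\section{Appendix}

\subsection{Proofs for Section \ref{sec:index}}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Let $x=\gamma(t')+w\in T$ with $t'=t(x)$. Since $w\perp\gamma'(t')$,
\[
\ell_t(x)=\int_t^{t'}\ip{\gamma'(t)}{\gamma'(u)}\,du+\ip{\gamma'(t)-\gamma'(t')}{w}.
\]
The last term has modulus at most $\kappa B|t'-t|$. This proves the upper bound and (i).

Now let $\alpha:=|t'-t|/\tau\le\pi/2$. The angle between $\gamma'(t)$ and $\gamma'(u)$ is at most $|u-t|/\tau$. So the integral has the sign of $t'-t$ and modulus at least $\tau\sin\alpha$, while $|\ip{\gamma'(t)}{w}|\le B\sin\alpha$. Hence
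\begin{equation}\label{eq:sine}
\sgn(t'-t)\,\ell_t(x)\ge(\tau-B)\sin\alpha\ge\frac{2\delta}\pi|t'-t| .
\end{equation}
Under (G2) or (G3), a set $U$ is therefore regular whenever $|I_U|\le\pi\tau/2$.

(ii) Let $x,\tilde x\in T\cap\mathcal B(z,\eta)$ have projections $v,\tilde v$. Applying \eqref{eq:fed} at both points gives $\ip{x-\tilde x}{v-\tilde v}\ge\delta\|v-\tilde v\|^2$. Thus $\|v-\tilde v\|\le2\eta/\delta\le\frac43\cdot1.06\,\tau<\sqrt2\tau$. By \eqref{eq:blw}, $|t(x)-t(\tilde x)|\le\pi\tau/2$.

(iii) Let $x=v+w\in U_t$ have projection $v$. By \eqref{eq:fed},
\[
\tau^2>\|x-\gamma(t)\|^2\ge\|w\|^2+(1-\|w\|/\tau)\|v-\gamma(t)\|^2 .
\]
So $\|v-\gamma(t)\|^2<\tau(\tau+\|w\|)<2\tau^2$, and \eqref{eq:blw} gives $|t(x)-t|\le\pi\tau/2$. Now \eqref{eq:sine} and $|\ell_t(x)|\le\delta\tau/2$ improve this to $|t(x)-t|\le\pi\tau/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:field}]
For $y\in g(I)$ put $G(x,y):=(L/\mu)\,\ell_{g^{-1}(y)}(x)$. This is a linear function of $\varphi(x)$. By (A1) and the chain rule, its coefficient vector and the derivatives of that vector in $y$ up to order $s$ have norm at most $C$. Write $g(I_U)=[y_-,y_+]$. For $x\in U$ and $y\in[y_-,y_+]$, regularity and Lemma \ref{lem:geo} show that $G(x,y)$ equals $f(x)-y$ times a factor in $[1,2L^2/\mu]$.

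Set $F:=G$ on $[y_-,y_+]$. We extend $F$ to $y=y_++r$ with $r>0$. The extension below $y_-$ is symmetric. Let $x\in U$ and $e:=y_+-f(x)\ge0$, so that $f(x)-y=-(e+r)$.

If $s=1$, put $F(x,y):=G(x,y_+)-r$. This equals $f(x)-y$ times a factor in $[1,2L^2/\mu]$, and its coefficients are Lipschitz in $y$.

If $s\ge2$, let $P(x,r):=\sum_{k=1}^{s-1}\partial_y^kG(x,y_+)r^k/k!$. For $x=\gamma(t)+w$ we have
\[
\partial_yG(x,f(x))=\frac L\mu\,\frac{\ip{\gamma''(t)}{w}-1}{g'(t)}\le-1,
\]
because $\mu\le1-\kappa B$. Hence $\partial_yG(x,y_+)\le-1+Ce$. So there is $1\le C_0\le C$ such that, for $r\le1$,
\[
r+P(x,r)\le C_0r(e+r)\qquad\text{and}\qquad|r+P(x,r)|\le C_0r .
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Define
\[
F(x,y):=G(x,y_+)-r+\chi(2C_0r)\,\big(r+P(x,r)\big).
\]
The last term is at most $(e+r)/2$, so $-C(e+r)\le F(x,y)\le-(e+r)/2$. The derivatives of $F$ and $G$ up to order $s-1$ agree at $y_+$.

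In both cases $2F$ is linear in $\varphi(x)$, because one feature is constant. Its coefficient vector has $W^{s,\infty}$ norm at most $C$ on $[-1/2,3/2]$. Multiply this vector by a fixed smooth cutoff that equals $1$ on $[0,1]$ and is supported in $(-1/2,3/2)$, and extend the product with period $2$. By Parseval's identity, the resulting $\beta^*$ has $\|\beta^*\|_{\mathcal H}\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Identify $\beta$ with its coefficient sequence, and put $\Phi_i:=(b(p_i)\varphi_i)_{b\in\mathcal E}$. Then $\ip{\beta}{\Phi_i}=\ip{\beta(p_i)}{\varphi_i}$ and $\|\Phi_i\|^2\le5$. Define
\[
Z_i:=Y_i-p_i,\quad m_i:=F_i(p_i),\quad M_i:=\lambda\,\mathrm{Id}+\sum_{j\le i}\Phi_j\otimes\Phi_j,\quad v_i:=\ip{\Phi_i}{M_{i-1}^{-1}\Phi_i}.
\]
Note that $v_i\le5/\lambda\le1/(2\Lambda)$.

\emph{1. The ridge identity} \cite{AW,ZK}. Let $Q_i(\beta):=\lambda\|\beta\|_{\mathcal H}^2+\sum_{j\le i}(Z_j-\ip{\beta}{\Phi_j})^2$. Then
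\[
Q_i(\beta)=\min Q_{i-1}+\ip{\beta-\beta_{i-1}}{M_{i-1}(\beta-\beta_{i-1})}+(Z_i-\ip{\beta}{\Phi_i})^2 .
\]
Minimizing over $\beta$ gives $\min Q_i=\min Q_{i-1}+(Z_i-m_i)^2/(1+v_i)$. Therefore, for every realization,
\begin{equation}\label{eq:ridge}
\sum_{i=1}^n\frac{(Z_i-m_i)^2}{1+v_i}=\min Q_n\le Q_n(\beta^*/\Lambda).
\end{equation}

\emph{2. Expectations.} Put $e_i:=\bar y_i-p_i$, $\Delta_i:=\bar y_i-f_i$ and $\sigma_i^2:=\operatorname{Var}Y_i$. The quantities $e_i,m_i,v_i,\Phi_i$ are functions of $Y_1,\dots,Y_{i-1}$.

In each of the three cases of Algorithm \ref{alg} we have $e_im_i\le1/N$, because $\bar y_i\in[0,1]$. Conditionally on the past, the mean of $(Z_i-m_i)^2$ is therefore
\[
(e_i-m_i)^2+\sigma_i^2\ge e_i^2-2/N+\sigma_i^2 .
\]
On the other side of \eqref{eq:ridge}, $\ip{\beta^*/\Lambda}{\Phi_i}=q_i(e_i-\Delta_i)$ with $q_i:=c_i(p_i)/\Lambda\in[1/\Lambda,1]$. By convexity, the conditional mean of $(Z_i-\ip{\beta^*/\Lambda}{\Phi_i})^2$ is
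\[
\big((1-q_i)e_i+q_i\Delta_i\big)^2+\sigma_i^2\le(1-1/\Lambda)e_i^2+\Delta_i^2+\sigma_i^2 .
\]
Take expectations in \eqref{eq:ridge} and use $1/(1+v_i)\ge1-1/(2\Lambda)$. This gives
\[
\frac1{2\Lambda}\sum_i\E e_i^2\le2+\lambda A^2+\sum_i\Delta_i^2+\sigma^2\,\E\sum_i\frac{v_i}{1+v_i}.
\]

\emph{3. The last sum is at most $\Gamma$.} The bound $5N/\lambda$ is immediate. For the other bound, let $K$ be the Gram matrix of the $\Phi_i$. The matrix determinant lemma gives
\[
\sum_i\frac{v_i}{1+v_i}\le\sum_i\log(1+v_i)=\log\det(\mathrm{Id}+K/\lambda).
\]
We have $K=\sum_{b\in\mathcal E}\sum_{l=1}^du_{b,l}u_{b,l}^\top$ with $u_{b,l}:=(b(p_i)\varphi_{i,l})_{i\le n}$. By the same lemma, adding $uu^\top$ to a positive semidefinite matrix raises this log-determinant by at most $\log(1+\|u\|^2/\lambda)$. Moreover, $\sum_l\|u_{b,l}\|^2\le N\sup b^2$. With $a:=N/(d\lambda)$, concavity of the logarithm gives
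\[
\log\det(\mathrm{Id}+K/\lambda)\le d\log(1+a)+2d\sum_{j\ge1}\log(1+2aj^{-2s})\le C_s\,d\,a^{\frac1{2s}} .
\]
In the last step we used $\log(1+a)\le2s\,a^{1/(2s)}$, and bounded the series by the integral $(2a)^{1/(2s)}\int_0^\infty\log(1+x^{-2s})\,dx$.
\end{proof}

\subsection{Proofs for Section \ref{sec:fun}}

\subsubsection{General curves and tubes}\label{app:general}

We index experts by the mistakes of a perceptron, following \cite{BPS}, and combine them as specialists, following \cite{FSSW}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
In steps 1 and 2 we measure lengths in units of $\tau$, so that $\tau=1$ and $B=1-\delta$. We use the convention $\sgn0=1$.

\emph{1. Experts.} Let $M:=3\lceil8064/\delta^2\rceil$. An expert is a word of length $N$ over the alphabet $\{0,*,1,2,3\}$. Its first nonzero letter is $*$, and this is followed by at most $M$ nonzero letters, all in $\{1,2,3\}$. There are at most $(5N)^{M+1}$ experts.

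At the position $i$ of the letter $*$, the expert stores $z:=X_i$ and sets $w_1=w_2=w_3=0$. Put $\psi(x):=(x-z,\|x-z\|^2,1)$. At a position $i$ with letter $k\in\{1,2,3\}$, it replaces $w_k$ by $w_k-\sgn(\ip{w_k}{\psi(X_i)})\,\psi(X_i)$.

The expert is \emph{active} at a position $i$ after $*$ if the letter there is $0$, $\|X_i-z\|\le2$, and $\ip{w_k}{\psi(X_i)}\ge0$ for all $k$. It runs Algorithm \ref{alg} on the positions at which it is active.

\emph{2. Good experts exist.} Fix $\mathbf X$ and $t\in I$, and suppose that $S_t:=\{i:|t(X_i)-t|\le\delta/16\}$ is nonempty. We construct an expert that is active at all but $M+1$ positions of $S_t$, and only at positions with $X_i\in U_t$. Define
\[
H_1(x):=1-\delta/4-\|x-\gamma(t)\|^2,\qquad H_2(x):=\delta/4+\ell_t(x),\qquad H_3(x):=\delta/4-\ell_t(x).
\]
For $i\in S_t$ we have $\|X_i-\gamma(t)\|\le1-\delta/2$ and $|\ell_t(X_i)|\le\delta/8$. Hence $H_k(X_i)\ge\delta/8$ for all $k$. Conversely, if $x\in T$ and $H_k(x)>-\delta/8$ for all $k$, then $x\in U_t$.

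Place $*$ at the first position of $S_t$. Then $\|z-\gamma(t)\|\le1$, and $\|X_i-z\|\le2$ for $i\in S_t$. Expanding around $z$ shows that $H_k=\ip{h_k}{\psi}$ with $\|h_k\|^2\le6$. Also $\|\psi\|^2\le21$ on $\mathcal B(z,2)$.

At a later position $i$ with $\|X_i-z\|\le2$, write the smallest letter $k$ for which
\[
|H_k(X_i)|\ge\delta/8\qquad\text{and}\qquad\sgn\ip{w_k}{\psi(X_i)}\ne\sgn H_k(X_i).
\]
In all other cases write $0$. Each letter $k$ raises $\ip{w_k}{h_k}$ by at least $\delta/8$, and raises $\|w_k\|^2$ by at most $21$. If it occurs $n$ times, then $n\delta/8\le\sqrt{126\,n}$, so $n\le8064/\delta^2$. The word is therefore an expert.

By construction, this expert is active at every position of $S_t$ with letter $0$. At every active position, all $H_k(X_i)$ exceed $-\delta/8$. This proves the claim.

\emph{3. Aggregation.} Give each expert the initial weight $1$, and let $\xi:=1/(4+2\sigma^2)$. The forecast $p_i$ is the weighted mean of the forecasts of the active experts, or $0$ if none is active. After reading $Y_i$, multiply the weight of each active expert, with forecast $q$, by
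\[
\exp\big(\xi[(Y_i-p_i)^2-(Y_i-q)^2]\big).
\]
Put $e:=f_\rho(X_i)-p_i$ and $b:=q-p_i$. The exponent equals $\xi(2(e+\varepsilon_i)b-b^2)$. Given $\mathbf X$ and the past, the mean of the factor is at most
\[
\exp(2\xi eb-\xi b^2+2\xi^2\sigma^2b^2)=\exp(2\xi eb-4\xi^2b^2)\le1+2\xi eb .
\]
Here we used $|e|,|b|\le1$ and the inequality $\exp(x-x^2)\le1+x$ for $|x|\le1/2$.

The weighted sum of $b$ over the active experts is zero, so the total weight is a supermartingale given $\mathbf X$. In particular, each final weight has conditional mean at most $(5N)^{M+1}$. By Jensen's inequality, every expert, with forecasts $q_i$, satisfies
\[
\sum_{i\text{ active}}\E\big[(p_i-f_\rho(X_i))^2-(q_i-f_\rho(X_i))^2\,\big|\,\mathbf X\big]\le\xi^{-1}(M+1)\log(5N).
\]
Apply this to the expert of step 2, which is determined by $\mathbf X$. Its own error is bounded by \eqref{eq:local}, because $U_t$ is regular. Each of the at most $M+1$ omitted positions contributes at most $1$. Thus
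\[
\sum_{i\in S_t}\E\big[(p_i-f_\rho(X_i))^2\,\big|\,\mathbf X\big]\le C\Big((1+\sigma^2)\log N+Nr_N+\sum_{i=1}^N(f_\rho-f)^2(X_i)\Big).
\]
At most $2+8L/(\delta\tau)$ sets $S_t$ cover $[N]$. Sum over them and conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\subsubsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use Assouad's method \cite{Tsy}. Constants in this proof depend only on $s$.

\emph{1. Curves.} Fix a nonzero $\zeta\in C_c^\infty((0,1))$ and a small $\alpha>0$. Let $J\ge1$ and $1\le m\le D-1$ be integers, and put $h:=1/J$. For $\omega\in\{\pm1\}^{J\times m}$, and $u$ in the bin $I_j:=[(j-1)h,jh]$, put
\[
\psi_\omega(u):=\frac{\alpha h^{s+1}}{\sqrt m}\,\zeta(u/h-j+1)\sum_{k=1}^m\omega_{jk}e_k\in\R^{D-1},
\]
where $e_k$ are the coordinate vectors. The derivatives of $\psi_\omega$ of orders $0,\dots,s+1$ have norm $O(\alpha)$, uniformly in $J$ and $m$.

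Let $\gamma$ be the graph $\{(u,\psi_\omega(u)):u\in[0,1]\}$, parametrized by arc length, and let the link return the coordinate $u$. For small $\alpha$, the derivative bounds in (A1) hold with $L=2$, and $T\subset\mathcal B(0,2)$. Consider a point $(x_1,z)$ within distance $1$ of the graph. Its squared distance to $(u,\psi_\omega(u))$ has second derivative at least $2-2\|z-\psi_\omega(u)\|\,\|\psi_\omega''(u)\|>0$ in $u$. So its nearest point is unique, and the reach is at least $1$.

\emph{2. Features.} Let $X:=(V,e_K/8)$, where $V$ is uniform on $[0,1]$ and $K$ is independent and uniform on $[m]$. This law does not depend on $\omega$. The vector $X-(u,\psi_\omega(u))$ is normal to the graph exactly when $V=u+\ip{\psi_\omega(u)-e_K/8}{\psi_\omega'(u)}$. For $u\in I_j$, the right side equals $\Psi_{\omega_{jK}}(u)$, where
\[
\Psi_\pm(u):=u+\alpha^2h^{2s+1}\zeta\zeta'\mp\frac{\alpha h^s}{8\sqrt m}\,\zeta'
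\]
and $\zeta,\zeta'$ are evaluated at $u/h-j+1$. For small $\alpha$, both maps are bijections of $I_j$ with derivative in $[1/2,2]$. Hence $X\in T$ with $B=1/4$. On the cell $\{V\in I_j,\,K=k\}$, the regression function is $\Psi_{\omega_{jk}}^{-1}(V)$, which depends on the single sign $\omega_{jk}$.

\emph{3. Testing.} At $V=\Psi_+(u)$, the difference $|\Psi_+^{-1}(V)-\Psi_-^{-1}(V)|$ is within a factor $2$ of $|\Psi_+(u)-\Psi_-(u)|$. So flipping one sign changes $f$ on one cell only, by a squared $L^2$ distance $\Delta^2$ with
\[
c\,h^{2s+1}/m^2\le\Delta^2\le h^{2s+1}/m^2,
\]
once $\alpha$ is fixed small enough.

Suppose $Nh^{2s+1}\le\sigma^2m^2$. Then the Kullback--Leibler divergence between the two laws of the sample is $N\Delta^2/(2\sigma^2)\le1/2$, so their total variation distance is at most $1/2$. Averaged over $\omega$, any estimator therefore has risk at least $\Delta^2/16$ on each of the $Jm$ cells. Its total risk is at least $c\,h^{2s}/m$.

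If $N\ge\sigma^2>0$, choose
\[
m:=\min\{D-1,\lfloor\sqrt N/\sigma\rfloor\},\qquad J:=\big\lceil(N/(\sigma^2m^2))^{1/(2s+1)}\big\rceil .
\]
The lower bound becomes $c\,m^{\frac{2s-1}{2s+1}}(\sigma^2/N)^{\frac{2s}{2s+1}}$. This is at least $c'r_N$, since $m\ge\frac12\min\{D,\sqrt N/\sigma\}$. If $N<\sigma^2$, the choice $m=J=1$ gives a constant lower bound.

\emph{4. The term $1/N$.} Take $m=J=1$. Draw $X$ as above with probability $1/(2N)$, and otherwise set $X=0$. Both regression functions vanish at $0$, and their squared distance is at least $c/N$. With probability at least $1/2$, all features in the sample equal $0$. So for every $\sigma\ge0$ the risk is at least $c'/N$.
\end{proof}

\subsubsection{Pointwise estimation}

We work under the assumptions of Theorem \ref{thm:point}, and constants may now also depend on $c_V$ and $1/C_\perp$. Put $t_0:=t(x_0)$ and $y_0:=f(x_0)$. For pairs consisting of a number and a unit vector, we use the distance $\max\{|y-y'|,\|aa^\top-a'a'^\top\|\}$. Its second entry is the sine of the angle between $a$ and $a'$.

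\begin{lemma}\label{lem:step}
Let $0<h\le1$, and suppose we are given a pair $(\hat y,\hat a)$ within distance $h$ of $(y_0,a_0)$. From at most $C(h^{-1}+\sigma^2h^{-3})$ new samples, one can compute in polynomial time a pair that is within distance $h/6$ of $(y_0,a_0)$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
The proof uses a small parameter $\nu\in(0,1)$, which is fixed at the end. Until then, constants do not depend on $\nu$.

\emph{1. A slab.} Let $U:=T$ under (G1), and $U:=T\cap\mathcal B(x_0,\eta)$ under (G2). This set is regular. It contains every $x\in T$ with $|t(x)-t_0|\le h_0$, where $h_0:=\min\{1,\,0.03\tau,\,1/(2c_V)\}$. By (A4), $|I|\ge2h_0$. Define
\[
S:=\{x\in U:|\ip{\hat a}{x-x_0}|\le(2+4R)h\}.
\]
The sign of $\hat a$ is irrelevant, so assume $\|\hat a-a_0\|\le2h$. Since $\ip{a_0}{x-x_0}=\ell_{t_0}(x)$, we have $|\ip{\hat a}{x-x_0}-\ell_{t_0}(x)|\le4Rh$ on $T$. Lemma \ref{lem:geo} and the regularity of $U$ now give
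\[
\{x\in T:|t(x)-t_0|\le h_0h\}\subset S\subset\{x\in T:|t(x)-t_0|\le Ch\}.
\]
By (A4), $h/C\le\PP(X\in S)\le Ch$.

Let $n:=\lceil C_1\nu^{-8}(1+\sigma^2/h^2)\rceil$, with a sufficiently large constant $C_1$. By Chebyshev's inequality, among $Cn/h$ samples at least $n$ fall in $S$ with probability at least $0.97$. Denote the first $n$ samples in $S$ by $(X_i,Y_i)$. They are independent draws from the conditional law given $X\in S$.

\emph{2. Denoising.} Choose $1\le C_2\le C$ with $|f-\hat y|\le C_2h/2$ on $S$. Rescale the responses by the map $y\mapsto\tilde y:=1/2+(y-\hat y)/(C_2h)$. The rescaled regression function $\tilde f$ takes values in $[0,1]$ on $S$, and the noise variance is at most $\sigma^2/h^2$. Use the features
\[
\tilde\varphi(x):=\frac1{3+6R}\big(x-x_0,\ h^{-1}\ip{\hat a}{x-x_0},\ 1\big),
\]
which have norm at most one on $S$. For $t\in I_S$,
\[
\frac{\ell_t(x)}h=\Big\langle\frac{\gamma'(t)-\hat a}h,\ x-x_0\Big\rangle+\frac{\ip{\hat a}{x-x_0}}h+\frac{\ell_t(x_0)}h .
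\]
The coefficients of this linear function of $\tilde\varphi(x)$ are bounded by $C$ and are $C/h$-Lipschitz in $t$. They are therefore $C$-Lipschitz in the rescaled level $\tilde y$ of $g(t)$. Moreover, for $x\in S$, the quantity $\ell_t(x)/h$ equals $\tilde f(x)-\tilde y$ times a factor in $[C_2\mu/L,\,2C_2L]$.

The construction for $s=1$ in the proof of Lemma \ref{lem:field} uses only these properties and the presence of a constant feature. So Proposition \ref{prop:core} applies with $A,\Lambda\le C$, independently of $h$.

Run Algorithm \ref{alg} with horizon $n$ and $\lambda:=10\Lambda+\sigma\sqrt n/h$, and let $p_i$ be its forecasts in the original scale. Their average squared error has expectation at most $Ch^2(1/n+\sigma/(h\sqrt n))$. By Markov's inequality and the choice of $n$, with probability at least $0.97$,
\begin{equation}\label{eq:denoise}
\frac1n\sum_{i=1}^n(p_i-f(X_i))^2\le\nu^4h^2 .
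\end{equation}

\emph{3. Slices.} For $y$ in the grid $\{\hat y+k\nu h:k\in\mathbb Z,\ |k|\le1+1/\nu\}$, let $\mathcal X_y:=\{i:|p_i-y|\le2\nu h\}$. Let $\bar X_y$ be the mean of the $X_i$ over $\mathcal X_y$, and put
\[
\Sigma_y:=\frac1n\sum_{i\in\mathcal X_y}(X_i-\bar X_y)(X_i-\bar X_y)^\top .
\]
Let $a_y$ be a unit eigenvector for the smallest eigenvalue of $\Sigma_y$. Call $y$ \emph{admissible} if the second smallest eigenvalue is at least $c_1\nu$, where $c_1\ge1/C$ is fixed in step 4. The procedure returns the admissible pair $(y,a_y)$ that minimizes
\[
\operatorname{score}(y):=|\ip{a_y}{x_0-\bar X_y}| .
\]
If there are too few samples in $S$, or no admissible $y$, it returns its input.

\emph{4. The grid point $y_*$ nearest to $y_0$ is admissible.} Let $J\subset I$ be an interval of length $\nu hh_0/(2L)$ with endpoint $t_0$, and let $G:=\{x\in T:t(x)\in J\}$. Then $G\subset S$, $\PP(X\in G|X\in S)\ge\nu/C$, and $|f-y_*|\le\nu h$ on $G$.

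For a unit vector $v\perp a_0$ and $t\in J$, we have $|\ip{v}{\gamma'(t)}|\le\kappa h_0\le0.03$. By (A5), there is $c_1\ge1/C$ such that, for all such $v$ and all $b\in[-R,R]$,
\[
\E\big[\mathbf 1_G(X)(\ip vX-b)^2\,\big|\,X\in S\big]\ge\tfrac12C_\perp\,\PP(X\in G|X\in S)\ge3c_1\nu .
\]
The empirical second moment matrix of $\mathbf 1_G(X)(X,1)$ differs from its mean by at most $(1+R^2)/\sqrt n$ in expected Frobenius norm. So with probability at least $0.97$, the empirical version of the left side is at least $2c_1\nu$, simultaneously for all $v$ and $b$.

By \eqref{eq:denoise}, at most $\nu^2n$ indices have $|p_i-f(X_i)|>\nu h$. All other indices with $X_i\in G$ belong to $\mathcal X_{y_*}$. Discarding the exceptional indices lowers the empirical average by at most $4R^2\nu^2$, which is at most $c_1\nu$ for small $\nu$. Taking $b=\ip v{\bar X_{y_*}}$ gives $v^\top\Sigma_{y_*}v\ge c_1\nu$ for all unit $v\perp a_0$. By the Courant--Fischer theorem, $y_*$ is admissible.

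\emph{5. Accuracy.} Let $y$ be admissible. Since $\|\Sigma_y\|\le4R^2|\mathcal X_y|/n$, we have $|\mathcal X_y|\ge\nu n/C$. By \eqref{eq:denoise}, the mean of $(f(X_i)-y)^2$ over $\mathcal X_y$ is therefore at most $C\nu^2h^2$.

Let $g(t_y)$ be the point of $g(I_U)$ nearest to $y$. Both $|y-g(t_y)|$ and $|f(X_i)-g(t_y)|$ are at most $|f(X_i)-y|$. By Lemma \ref{lem:geo}, the mean of $\ell_{t_y}(X_i)^2$ over $\mathcal X_y$ is thus at most $C\nu^2h^2$. It follows that
\[
|y-g(t_y)|\le C\nu h,\qquad|\ell_{t_y}(\bar X_y)|\le C\nu h,\qquad\gamma'(t_y)^\top\Sigma_y\gamma'(t_y)\le C\nu^2h^2 .
\]
The last bound and admissibility give $\|a_y-\gamma'(t_y)\|\le C\sqrt\nu h$, for a suitable sign of $a_y$. Since $\ip{\gamma'(t_y)}{x_0-\bar X_y}=\ell_{t_y}(x_0)-\ell_{t_y}(\bar X_y)$, the regularity of $U$ yields
\[
\mu|t_y-t_0|-C\sqrt\nu h\le\operatorname{score}(y)\le2|t_y-t_0|+C\sqrt\nu h .
\]
We have $|t_{y_*}-t_0|\le L|y_*-y_0|\le L\nu h$, so the minimal score is at most $C\sqrt\nu h$. The returned $y$ therefore satisfies $|t_y-t_0|\le C\sqrt\nu h$, and $(y,a_y)$ is within distance $C\sqrt\nu h$ of $(y_0,a_0)$.

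Now fix $\nu$ small enough for step 4, and such that $C\sqrt\nu\le1/6$. The three exceptional events have total probability at most $0.09$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Start from $\hat y=1/2$ and any unit vector. This pair is within distance $1$ of $(y_0,a_0)$. In round $k=0,\dots,K-1$, put $h:=2^{-k}$ and apply Lemma \ref{lem:step} to $m_k:=\lceil4(u+K-k)\rceil$ disjoint new batches. As in \cite{HS}, select an output that is within distance $h/3$ of more than half of the outputs, or any output if there is none.

Suppose the input of round $k$ is within distance $h$ of $(y_0,a_0)$. By Hoeffding's inequality, more than half of the outputs are within distance $h/6$ of $(y_0,a_0)$, except with probability $e^{-m_k/4}$. In that event the selected output is within distance $h/2$. So the final error is at most $2^{-K}$, except with probability $\sum_ke^{-(u+K-k)}\le e^{-u}$.

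The number of samples used is at most
\[
C\sum_{k<K}(u+K-k)(2^k+\sigma^28^k)\le C_3\,u\,(2^K+\sigma^28^K).
\]
Take the largest $K$ for which the right side is at most $N$, or $K=0$ if there is none. Then $N<C_3u(2^{K+1}+\sigma^28^{K+1})$, which implies $2^{-K}\le C\max\{u/N,(\sigma^2u/N)^{1/3}\}$.
\end{proof}

\subsection{Referenced results}

Let $\gamma$ be a simple compact $C^2$ curve with reach at least $\tau$, parametrized by arc length. We use the following facts.

If $w\perp\gamma'(t)$ and $\|w\|<\tau$, then $\gamma(t)$ is the unique nearest point to $\gamma(t)+w$, and for all $t'$,
\begin{equation}\label{eq:fed}
\ip{w}{\gamma(t')-\gamma(t)}\le\frac{\|w\|}{2\tau}\,\|\gamma(t')-\gamma(t)\|^2 .
\end{equation}
See \cite[Theorem 4.8 (7), (12)]{Fed}. Taking $w$ parallel to $\gamma''(t)$ and letting $t'\to t$ gives $\kappa\le1/\tau$.

If $\|\gamma(t)-\gamma(t')\|<2\tau$, then by \cite[Theorem 1]{BLW},
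\begin{equation}\label{eq:blw}
|t-t'|\le2\tau\arcsin\frac{\|\gamma(t)-\gamma(t')\|}{2\tau}.
\end{equation}

\end{document}
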